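\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=2cm,right=2cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}

\def\cca{{\bf a}}
\def\ccb{{\bf b}}
\def\ccc{{\bf c}}
\def\ccd{{\bf d}}
\def\ccA{{\cal A}}
\def\ccB{{\cal B}}
\def\ccC{{\cal C}}
\def\ccX{{\cal X}}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Var{\mathbf{Var}}
\def\R{{\mathbb R}}

\title{\bf A Short Proof of the Adamczak--Bednorz Inequality for Additive Functionals of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bernstein type inequality of Adamczak and Bednorz for unbounded additive functionals of geometrically ergodic Markov chains, including its explicit dependence on the drift condition. Subtracting from each excursion a multiple of its length turns the problem into a bound for the maximum of a random walk with negative mean. No concentration estimate for the number of regenerations is needed, and the constants improve.
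\\
AMS subject classifications: Primary 60E15, 60J05, secondary 60K05\\
Keywords: Markov chains, Bernstein's inequality, regeneration, drift criteria
\end{abstract}

\section{Introduction}

The object of this note is the tail of the sum
\[
S_n=g(X_0)+\ldots+g(X_{n-1})-n\pi g,
\]
where $(X_k)_{k\ge0}$ is a Markov chain with stationary distribution $\pi$ and $g$ may be unbounded. For independent centered summands of variance $\sigma^2$, bounded by $M$, Bernstein's inequality bounds $\P(|S_n|>t)$ by $2\exp(-t^2/(2n\sigma^2+2Mt/3))$. Versions for Markov chains were obtained in \cite{Cle,DGM,Rad,AB,BC,Lem} from the splitting construction of Nummelin \cite{Num} and Athreya and Ney \cite{AN}. The one due to Adamczak and Bednorz \cite{AB} allows unbounded functions, has explicit constants, and has a subgaussian coefficient arbitrarily close to the one dictated by the central limit theorem. Our aim is to prove it in a simpler way.

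We work in the setting of \cite{AB}. The chain lives on a countably generated space $\ccX$, has transition kernel $P$, is Harris recurrent and has a unique stationary distribution $\pi$. It is strongly aperiodic: there are a set $C$, a probability measure $\nu$ and $\delta\in(0,1]$ with $\pi(C),\nu(C)>0$ and
\begin{equation}\label{small}
P(x,\cdot)\ge\delta\nu(\cdot),\qquad x\in C.
\end{equation}
The drift condition asks for $V\colon\ccX\to[1,\infty)$, $\lambda\in(0,1)$ and $b<\infty$ such that
\begin{equation}\label{drift}
PV\le(1-\lambda)V+b1_C.
\end{equation}
As in \cite{AB}, when $n$ is the sample size, $\log n$ stands for $\log(n\vee e)$. Here is the result in its simplified form. The complete version is Theorem \ref{full} in Section \ref{sec:final}.

\begin{theo}\label{main}
Let the chain satisfy \eqref{small} and \eqref{drift}, and let $g\colon\ccX\to\R$ be measurable with $|g|\le\kappa(\log V)^s$, where $\kappa\ge0$ and $s>0$. Put $\alpha=1/(s+1)$. For all $x\in\ccX$, $n\ge1$, $\eta\in(0,1]$ and $t>0$,
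\begin{align*}
\P_x(|S_n|>t)\le{}&2e^{-(\eta t/A_1)^\alpha}+A_0e^{-(\eta t/A_2)^\alpha}+e^2e^{-(\eta t/A_3)^\alpha}\\
&+2\exp\Big(-\frac{t^2}{2((1+\eta)\sigma^2n+A_4(\log n)^{1/\alpha}t)}\Big),
\end{align*}
where
\begin{equation}\label{sigma}
\sigma^2=\lim_{n\to\infty}\frac{\Var_\pi S_n}{n}=\Var_\pi g(X_0)+2\sum_{k=1}^\infty{\rm Cov}_\pi(g(X_0),g(X_k)).
\end{equation}
The constants $A_0,\ldots,A_4$ are explicit in terms of $\delta,V,\alpha,\lambda,b,\kappa$. The starting point enters only $A_1$, through $V(x)$.
\end{theo}

\paragraph{Remarks} Results of \cite{AB} are numbered as in its arXiv version.

1. Theorem \ref{main} contains Theorem 1 of \cite{AB}. There the last two prefactors are $e^8$ and $2^{1+\eta/(2+\eta)}$, and $A_4$ grows like $1/\eta$, whereas ours does not depend on $\eta$. Theorem \ref{full} contains the explicit version, \cite[Theorem 9]{AB}, once a normalization in that statement is made to agree with its proof. The example at the end of Section \ref{sec:final} shows that this correction is necessary. We do not treat the results of \cite{AB} on empirical processes.

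2. Splitting writes $S_n$, up to two end pieces, as $\xi_1+\ldots+\xi_N$, where the $\xi_i$ are sums over i.i.d.\ blocks of lengths $T_i$. The difficulty is that $N$ is random and depends on the $\xi_i$. In \cite{AB} one proves a concentration inequality for $N$, converts it into an Orlicz bound, and combines it by H\"older's inequality with a stopped exponential martingale. We use only that $T_1+\ldots+T_{N-1}\le n$. If the sum of the first $N-1$ blocks reaches $t$, then the random walk with steps $\xi_i-\gamma T_i$ reaches $t-\gamma n$. This walk has negative mean, so after truncation we can bound its maximum over \emph{all} times. A suitable $\gamma$ gives Bernstein's bound with the exact variance $n\sigma^2$ (Lemma \ref{tool}).

3. The other steps also become shorter. We truncate on one side only, so nothing has to be recentered, and Lemmas 3 and 4 of \cite{AB} reduce to one display. The last, incomplete block is controlled by the domination $\delta\pi(C)\nu P^k\le\pi$. A one-step inequality for a power of $V$ replaces both the summation over returns to $C$ in \cite[Proposition 1]{AB} and the quoted estimates for return times.

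4. The decomposition into blocks, truncation at a level of order $(\log n)^{1/\alpha}$, the parameter $r$ and the argument of Lemma \ref{young} come from \cite{AB}, which builds on \cite{Cle,Rad}. The bound for the maximum of a random walk is Lundberg's inequality from ruin theory \cite{AA}. Tilting a block sum jointly with its length is classical in large deviations for Markov additive and renewal-reward processes \cite{NN,Chi,Tsi}. Fractional powers of $V$ occur in the bounds on regeneration times in \cite{RT,Jer}, and the domination of $\nu$ by $\pi$ is well known \cite{HJPR,Jer}. Our contribution is the explicit Lemma \ref{tool} and the proof built on it.

5. The later results known to us do not give Theorem \ref{main}. Lema\'nczyk \cite{Lem} removes strong aperiodicity, but has $30n\sigma^2$ in place of $2(1+\eta)n\sigma^2$. His proof uses the truncation lemma of \cite{AB} and a bound on the number of regenerations. The cumulant method of \cite{DMNS} gives the tail exponent $1/(s+3)$ instead of $1/(s+1)$. The operator proofs in \cite{HL,Zhu} assume an iterated Poincar\'e inequality or a resolvent bound and use other variance proxies.

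\paragraph{}
Section \ref{sec:split} recalls the split chain, and Section \ref{sec:drift} bounds its excursions under the drift condition. Section \ref{sec:tool} contains the inequality for independent blocks. The theorems are proved in Section \ref{sec:final}.

\section{Excursions of the split chain}\label{sec:split}

\subsection{Notation and preliminaries}

For $\alpha\in(0,1]$ let $\|Y\|_{\psi_\alpha}=\inf\{c>0:\E e^{(|Y|/c)^\alpha}\le2\}$. A second subscript indicates the initial distribution. Since $\|\cdot\|_{\psi_1}$ is a norm and $\|Y\|_{\psi_\alpha}^\alpha=\||Y|^\alpha\|_{\psi_1}$, the functional $\|\cdot\|^\alpha_{\psi_\alpha}$ is subadditive. Put $L(z)=\max(\log_2z,1)$. The inequalities of Markov and Jensen give
\begin{equation}\label{orlicz}
\P(|Y|>u)\le2e^{-(u/\|Y\|_{\psi_\alpha})^\alpha},\qquad \|Y\|_{\psi_1}\le L(\E e^{|Y|}).
\end{equation}
Throughout, $u/0=\infty$ for $u>0$.

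By \eqref{small}, the kernel $Q(x,\cdot)=P(x,\cdot)-\delta1_C(x)\nu(\cdot)$ is nonnegative, with $Q1=1-\delta1_C$. We generate the chain together with labels $Y_k\in\{0,1\}$. Given $X_k$ and the past, set $Y_k=1$ with probability $\delta1_C(X_k)$. Draw $X_{k+1}$ from $\nu$ if $Y_k=1$, and from $Q(X_k,\cdot)/Q1(X_k)$ otherwise. Then $(X_k)$ has kernel $P$. We write $\P_\mu$ for the law of the whole process when $X_0\sim\mu$.

Let $T=R_0<R_1<\ldots$ be the times $k\ge1$ with $Y_{k-1}=1$. They are a.s.\ finite, because the chain visits $C$ infinitely often. At each of them the process restarts with law $\P_\nu$, independently of the past. Fix $f\in L^1(\pi)$ with $\pi f=0$ and define
\[
U=\sum_{k<T}|f(X_k)|,\qquad \xi_i=\sum_{R_{i-1}\le k<R_i}f(X_k),\qquad T_i=R_i-R_{i-1}\quad(i\ge1).
\]
The pairs $(\xi_i,T_i)$ are i.i.d., with the $\P_\nu$-law of $(\sum_{k<T}f(X_k),T)$.

Put $q=\delta\pi(C)$, which is denoted by $\pi^\ast(\theta)$ in \cite{AB}. Stationarity reads $\pi=q\nu+\pi Q$, and $Q^kh(x)=\E_xh(X_k)1_{\{T>k\}}$. Iterating the first identity and using $\P_\pi(T>k)\to0$, we get $\pi=q\sum_{k\ge0}\nu Q^k$. We may also apply $P^k$ to the inequality $q\nu\le\pi$. Thus
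\begin{equation}\label{kac}
q\,\E_\nu\sum_{k<T}h(X_k)=\pi h,\qquad\qquad q\,\nu P^k\le\pi\quad(k\ge0),
\end{equation}
for $h$ nonnegative or $\pi$-integrable. In particular $\E T_1=1/q$ and $\E\xi_1=0$. The parameters of \cite{AB} are
\begin{equation}\label{abcd}
\cca=\|U\|_{\psi_\alpha,x},\quad \ccb=\|U\|_{\psi_\alpha,\pi},\quad \ccc=\|\xi_1\|_{\psi_\alpha},\quad \ccd=\|T_1\|_{\psi_1},\quad \sigma^2=q\,\E\xi_1^2.
\end{equation}

\subsection{The limiting variance}

If $f=g-\pi g$ and $\ccb<\infty$, then $\sigma^2$ from \eqref{abcd} satisfies \eqref{sigma}. This classical fact serves only to identify $\sigma^2$, and we recall its proof. By \eqref{kac}, $\E_\nu U^2\le\E_\pi U^2/q<\infty$. Let $h=\sum_{k\ge0}Q^kf$. Then $f,h\in L^2(\pi)$ and $\nu h=0$, so $Ph=Qh=h-f$. Expanding the square and using the Markov property and \eqref{kac}, we obtain for every $m$
\[
q\,\E\xi_1^2=\pi(2fh-f^2)=\pi(f^2)+2\sum_{k=1}^{m}\pi(fP^kf)+2\pi(fP^{m+1}h).
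\]
An aperiodic positive Harris chain converges to $\pi$ in total variation from every point \cite[Theorem 13.3.3]{MT}. Approximating $h$ by bounded functions gives $P^mh\to\pi h$ in $L^2(\pi)$, so the last term tends to $0$. This yields the series in \eqref{sigma}, and the numbers $n^{-1}\Var_\pi S_n$ are the Ces\`aro means of its partial sums.

\section{Drift conditions}\label{sec:drift}

In this section the assumptions of Theorem \ref{main} hold, $f=g-\pi g$, and $K=\sup_CV$ is finite. Following \cite{AB}, let $r$ be the smallest number in $[1,\infty)$ such that
\begin{equation}\label{r}
2^{1/r}\delta^{1-1/r}+2^{1+1/r}(1-\delta)^{1-1/r}\le2,
\end{equation}
where $0^0=0$. By concavity the left side is at most $6^{1/r}(2-\delta)^{1-1/r}$, so $r\le\log(\frac6{2-\delta})/\log(\frac2{2-\delta})$. The second summand in \eqref{r} is at least $2(1-\delta)$, so the first is at most $2\delta$. This means that $\log_2(1/\delta)\le r-1$, whence
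\begin{equation}\label{Lr}
L(z/\delta)\le rL(z),\qquad z>0.
\end{equation}
Set
\[
\ell=\log\frac1{1-\lambda},\qquad B=K+\frac b{1-\lambda},\qquad D=\frac{rL(B)}\ell,\qquad\tau=\min\{k\ge0:X_k\in C\}.
\]
Note that $\tau<T$. By \eqref{drift}, $e^\ell PV\le V$ off $C$ and $e^\ell PV\le B$ on $C$.

\begin{lema}\label{super}
For $x\in\ccX$ and $y\in C$,
\[
\E_x\sum_{k\le\tau}V(X_k)\le\frac{V(x)}\lambda,\qquad \E_xe^{\ell\tau}\le V(x),\qquad
\E_x\sum_{k<T}V(X_k)\le\frac{V(x)+b/\delta}\lambda,\qquad \E_ye^{T/D}\le2.
\]
\end{lema}

\begin{proof}
If a nonnegative kernel $J$ and functions $h,\Phi\ge0$ satisfy $h+J\Phi\le\Phi$, then $\sum_{k\ge0}J^kh\le\Phi$ by induction. Put $p=1/(rL(B))$, so that $p\le1/r$, $B^p\le2^{1/r}$ and $p\ell=1/D$. The four expectations are the sums $\sum_kJ^kh$ for the four columns below.
\[
\begin{array}{c|cccc}
J&\ 1_{C^c}P\ &\ e^\ell1_{C^c}P\ &Q&e^{p\ell}Q\\[2pt]
h&V&1_C&V&e^{p\ell}\delta1_C\\[2pt]
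\Phi&V/\lambda&V&\ (V+b/\delta)/\lambda\ &\ 2(1_C+V^p1_{C^c})
\end{array}
\]
In the first three columns, $h+J\Phi\le\Phi$ is immediate from \eqref{drift}, $QV\le PV$ and $Q1=1-\delta1_C$. In the fourth, H\"older's inequality gives $Q\Phi\le2Q(V^p)\le2(Q1)^{1-p}(PV)^p$. Since $PV\ge1$,
\[
h+J\Phi\le(e^\ell PV)^p\big(\delta1_C+2(Q1)^{1-p}\big).
\]
Off $C$ this is at most $2V^p$. On $C$ it is at most $2^{1/r}(\delta+2(1-\delta)^{1-1/r})\le2$, by \eqref{r}.
\end{proof}

On $C$ we have $\delta\nu V\le PV\le K+b$. The third bound of the lemma and \eqref{kac} therefore show that $\pi V<\infty$, and we may integrate \eqref{drift} against $\pi$. With $s_0=(s-1)_+$ we obtain
\begin{equation}\label{means}
\nu V\le\frac{K+b}\delta,\qquad \pi V\le\frac{b\pi(C)}\lambda,\qquad
\pi|g|\le\kappa\Big[\Big(\log\frac{b\pi(C)}\lambda+s_0\Big)^s-s_0^s\Big].
\end{equation}
The last bound is Jensen's inequality for $z\mapsto(\log z+s_0)^s-s_0^s$, an increasing concave majorant of $(\log z)^s$ on $[1,\infty)$. Now define
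\[
H(z)=\Big[\kappa^\alpha L(z)^{1-\alpha}+\frac{(\pi|g|)^\alpha}{(\log2)^{1-\alpha}}\Big]^{1/\alpha},\qquad
F(z)=\frac{L(z)}\ell H\Big(\frac z\lambda\Big),\qquad G=D\,H\Big(\frac{K+b}{\lambda\delta}\Big).
\]

\begin{lema}\label{young}
Let $\zeta$ be a random time and $Z\ge1$ a random variable with $V(X_k)\le Z$ for all $k<\zeta$. Then $\|\sum_{k<\zeta}|f(X_k)|\|_{\psi_\alpha}\le\|\zeta\|_{\psi_1}H(\E Z)$.
\end{lema}

\begin{proof}
The $\alpha$-th power of the sum is at most $\kappa^\alpha\zeta^\alpha(\log Z)^{1-\alpha}+(\pi|g|)^\alpha\zeta^\alpha$. For $Y\ge0$, homogeneity and the inequality $u^\alpha v^{1-\alpha}\le\alpha u+(1-\alpha)v$ give $\|\zeta^\alpha Y^{1-\alpha}\|_{\psi_1}\le\|\zeta\|_{\psi_1}^\alpha\|Y\|_{\psi_1}^{1-\alpha}$. Apply this to $Y=\log Z$, whose norm is at most $L(\E Z)$, and to $Y=1$, whose norm is $1/\log2$.
\end{proof}

\begin{prop}\label{bounds}
We have
\[
\cca^\alpha\le F(V(x))^\alpha+G^\alpha,\qquad \ccb^\alpha\le F(\pi V)^\alpha+G^\alpha,\qquad \ccc^\alpha\le2G^\alpha,\qquad \ccd\le2D.
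\]
\end{prop}

\begin{proof}
Start the chain from $\mu$ and cut the first excursion at $\tau$. The first two bounds of Lemma \ref{super}, together with \eqref{orlicz} and Lemma \ref{young}, give $\|\tau\|_{\psi_1,\mu}\le L(\mu V)/\ell$ and $\|\sum_{k<\tau}|f(X_k)|\|_{\psi_\alpha,\mu}\le F(\mu V)$. In the same way the last two give $\|T\|_{\psi_1,y}\le D$ and $\|U\|_{\psi_\alpha,y}\le G$ for all $y\in C$. By the strong Markov property at $\tau$ and subadditivity,
\[
\|T\|_{\psi_1,\mu}\le L(\mu V)/\ell+D,\qquad \|U\|^\alpha_{\psi_\alpha,\mu}\le F(\mu V)^\alpha+G^\alpha.
\]
Take for $\mu$ the point mass at $x$, then $\pi$, then $\nu$. In the last case \eqref{means}, \eqref{Lr} and $K+b\le B$ give $L(\nu V)/\ell\le D$ and $F(\nu V)\le G$.
\end{proof}

\section{The main tool. An inequality for independent blocks}\label{sec:tool}

The next lemma is Bernstein's inequality with a constraint on the total length of the blocks instead of their number. The dependence between $\xi_i$ and $T_i$ is arbitrary.

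\begin{lema}\label{tool}
Let $(\xi_i,T_i)_{i\ge1}$ be i.i.d.\ square integrable pairs with $T_1>0$ and $\E\xi_1=0$. Put
\[
\sigma^2=\frac{\E\xi_1^2}{\E T_1},\qquad\rho=\frac{\|\xi_1\|_2\|T_1\|_2}{\E T_1}.
\]
Then for all $n,M,t>0$,
\[
\P\Big(\exists k:\ \sum_{i\le k}T_i\le n\ \text{ and }\ \sum_{i\le k}(\xi_i\wedge M)\ge t\Big)\le\exp\Big(-\frac{t^2}{2(n\sigma^2+(\rho+M/3)t)}\Big).
\]
\end{lema}

\begin{proof}
We may assume $\sigma>0$. Let $w=(\E T_1^2/\E T_1)^{1/2}$, so that $\rho=\sigma w$, and set
\[
\gamma=\frac{\sigma t}{2n\sigma+wt},\qquad v=\sigma+\gamma w,\qquad\frac1\theta=\frac{v^2}{2\gamma}+\frac M3,\qquad Z_i=(\xi_i\wedge M)-\gamma T_i.
\]
Then $Z_1\le M$ and $\E Z_1\le-\gamma\E T_1$. The triangle inequality in $L^2$ gives $\E Z_1^2\le v^2\E T_1$. The function $(e^y-1-y)/y^2$ is increasing on $\R$, and at $y=\theta M<3$ its power series is at most $1/(2(1-\theta M/3))=\gamma/(\theta v^2)$. Hence
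\[
\E e^{\theta Z_1}\le1+\theta\,\E Z_1+\frac{\gamma}{\theta v^2}\,\theta^2\,\E Z_1^2\le1,
\]
so $\exp(\theta\sum_{i\le k}Z_i)$, $k\ge0$, is a positive supermartingale starting from $1$. On the event in question it reaches $e^{\theta(t-\gamma n)}$. By the maximal inequality, this has probability at most $e^{-\theta(t-\gamma n)}$. Finally, $t-\gamma n=tv/(2\sigma)$ by the choice of $\gamma$, and $v\ge\sigma$, so
\[
\frac1{\theta(t-\gamma n)}=\frac{\sigma v}{\gamma t}+\frac{2M\sigma}{3tv}\le\frac{\sigma^2}{\gamma t}+\frac\rho t+\frac{2M}{3t}=\frac{2(n\sigma^2+(\rho+M/3)t)}{t^2}.\qedhere
\]
\end{proof}

\section{Exponential concentration for additive functionals}\label{sec:final}

We begin with an estimate in terms of the parameters \eqref{abcd}. It uses \eqref{small}, but neither the drift condition nor geometric ergodicity.

\begin{theo}\label{general}
Let $\pi f=0$ and $\alpha\in(0,1]$, and assume that $\cca,\ccb,\ccc$ and $\E T_1^2$ are finite. Put
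\begin{equation}\label{Mrho}
M=\ccc(2\log n)^{1/\alpha},\qquad\rho=q\|\xi_1\|_2\|T_1\|_2.
\end{equation}
Then for all $t,u>0$,
\[
\P_x\Big(\Big|\sum_{k<n}f(X_k)\Big|>t+3u\Big)\le2e^{-(u/\cca)^\alpha}+\frac2qe^{-(u/\ccb)^\alpha}+e^2e^{-\frac12(u/\ccc)^\alpha}+2\exp\Big(-\frac{t^2}{2(n\sigma^2+(2M+\rho)t)}\Big).
\]
\end{theo}

\begin{proof}
Let $N=\min\{i\ge0:R_i>n\}$. Then $N\le n$, $\sum_{1\le i<N}T_i\le n$, and
\[
\Big|\sum_{k<n}f(X_k)\Big|\le U+\Big|\sum_{i=1}^N\xi_i\Big|+W,\qquad W=1_{\{T\le n\}}\sum_{n\le k<R_N}|f(X_k)|.
\]

\emph{The end pieces.} By \eqref{orlicz}, $\P_x(U>u)\le2e^{-(u/\cca)^\alpha}$. Given $T=j\le n$, the variable $W$ has the law of $U$ under the initial distribution $\nu P^{n-j}$. By \eqref{kac} this distribution is at most $\pi/q$, so
\[
\P_x(W>u)\le q^{-1}\P_\pi(U>u)\le2q^{-1}e^{-(u/\ccb)^\alpha}.
\]
If $\ccc=0$ the proof is complete, so let $\ccc>0$.

\emph{The large blocks.} Put $\Delta=\sum_{i=1}^n(|\xi_i|-M)_+$ and $Y=(|\xi_1|/\ccc)^\alpha$. By subadditivity of $y\mapsto y^\alpha$ and independence,
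\[
\E e^{\frac12(\Delta/\ccc)^\alpha}\le\big(1+\E e^{Y/2}1_{\{Y>2\log n\}}\big)^n\le\big(1+n^{-1}\E e^Y\big)^n\le e^2.
\]
Thus $\P_x(\Delta>u)\le e^2e^{-\frac12(u/\ccc)^\alpha}$.

\emph{The main part.} For either sign,
\[
\pm\sum_{i=1}^N\xi_i\le\sum_{1\le i<N}\big((\pm\xi_i)\wedge M\big)+M+\Delta.
\]
It remains to show that the sum on the right exceeds $t-M$ with probability at most $e^{-z}$, where $t^2=2z(n\sigma^2+(2M+\rho)t)$. We may assume $z\ge3/5$, since otherwise $2e^{-z}>1$ and the theorem is trivial. Then $t\ge4zM>M$ and
\[
(t-M)^2\ge t^2-2z\cdot\tfrac53Mt=2z\big(n\sigma^2+(\rho+M/3)t\big).
\]
Lemma \ref{tool}, applied to $(\pm\xi_i,T_i)$ at the level $t-M$, gives the required bound.
\end{proof}

We now pass to the explicit form of Theorem \ref{main}. Its constants are written so that they can be compared directly with \cite[Theorem 9]{AB}.

\begin{theo}\label{full}
Under the assumptions of Theorem \ref{main}, let $K=\sup_CV<\infty$ and use the notation \eqref{abcd} and \eqref{Mrho} for $f=g-\pi g$. For all $\eta\in(0,1]$ and $t>0$,
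\begin{align}\label{explicit}
\P_x(|S_n|>t)\le{}&2\exp\Big(-\frac{(\eta t)^\alpha}{(12\cca)^\alpha}\Big)+\frac2q\exp\Big(-\frac{(\eta t)^\alpha}{(12\ccb)^\alpha}\Big)+e^2\exp\Big(-\frac{(\eta t)^\alpha}{2(12\ccc)^\alpha}\Big)\\
&+2\exp\Big(-\frac{t^2}{2((1+\eta)\sigma^2n+\sqrt{1+\eta}\,(2M+\rho)t)}\Big),\nonumber
\end{align}
where $\sigma^2$ satisfies \eqref{sigma} and
\begin{equation}\label{Meta}
\sqrt{1+\eta}\,(2M+\rho)\le M(\eta):=(1+\eta)^{3/4}\max\Big(\frac{4\ccc(3\alpha^{-2}\log n)^{1/\alpha}}3,\ \frac{29q\ccd\|\xi_1\|_2}\eta\Big).
\end{equation}
In the notation of Section \ref{sec:drift}, $\pi V$ and $\pi|g|$ obey \eqref{means}, and
\[
\cca^\alpha\le\ccA_{drift}^\alpha+r\ccC_{drift}^\alpha,\qquad\ccb^\alpha\le\ccB_{drift}^\alpha+r\ccC_{drift}^\alpha,\qquad\ccc^\alpha\le2r\ccC_{drift}^\alpha,\qquad\ccd\le\frac{2rL(B)}\ell,
\]
where, as in \cite{AB},
\begin{align*}
\ccA_{drift}&=\ell^{-1}L\big(V(x)1_{C^c}(x)+B1_C(x)\big)\,H\big((V(x)+b)/\lambda\big),\\
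\ccB_{drift}&=\ell^{-1}L\big(\pi V+B\pi(C)\big)\,H\big((\pi V+b)/\lambda\big),\\
\ccC_{drift}&=\ell^{-1}L(B)\,H\big((K+b)/\lambda\big).
\end{align*}
\end{theo}

\begin{proof}
By monotonicity, $F(V(x))\le\ccA_{drift}$ and $F(\pi V)\le\ccB_{drift}$. By \eqref{Lr}, $H(z/\delta)^\alpha\le r^{1-\alpha}H(z)^\alpha$, so $G^\alpha\le r\ccC_{drift}^\alpha$. The bounds on $\cca,\ccb,\ccc,\ccd$ thus follow from Proposition \ref{bounds}. Also $\E T_1^2\le2\ccd^2$, because $e^y\ge1+y^2/2$ for $y\ge0$.

Apply Theorem \ref{general} with $u=\eta t/12$ and with $t/\sqrt{1+\eta}$ in place of $t$. This gives \eqref{explicit}, since $1/\sqrt{1+\eta}\le1-\eta/4$ on $(0,1]$. In \eqref{Meta}, $2M$ is at most the first entry of the maximum, and $\rho\le\sqrt2\,q\ccd\|\xi_1\|_2$ is at most $\eta/20$ times the second. It remains to use $1+\eta/20\le(1+\eta)^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
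Suppose first that $K<\infty$. We have $1\le1/q=\E T_1\le\ccd$, and integrating the tail in \eqref{orlicz} gives $\E\xi_1^2\le2\Gamma(1+2/\alpha)\ccc^2$. By \eqref{explicit} we may take
\[
A_0=2\ccd,\quad A_1=12\cca,\quad A_2=12\ccb,\quad A_3=12\cdot2^{1/\alpha}\ccc,\quad A_4=2\sqrt2\,\ccc\big(2^{1/\alpha}+\Gamma(1+2/\alpha)^{1/2}\ccd\big),
\]
with $\cca,\ccb,\ccc,\ccd$ replaced by the upper bounds from Proposition \ref{bounds}, \eqref{means} and $\pi(C)\le1$.

If $K=\infty$, replace $C$ by $C'=C\cap\{V\le2b/\lambda\}$ and $\lambda$ by $\lambda/2$. Then \eqref{small} and \eqref{drift} still hold. The first bound of Lemma \ref{super}, which uses only \eqref{drift}, shows that $C'$ is reached from every point, so $\pi(C')>0$. The condition $\nu(C)>0$ was needed only for aperiodicity, which does not depend on the choice of $C$.
\end{proof}

\paragraph{Remark} In \cite[Theorem 9]{AB} the three numbers $12$ in \eqref{explicit} are $25$, $25$ and $14$. The bound on $\cca^\alpha$ there is $r(\max\{\ccA_{drift},\ccC_{drift}\}^\alpha+\ccC_{drift}^\alpha)$, and similarly for $\ccb^\alpha$. These bounds follow from ours. Proposition \ref{bounds} is sharper for small $\delta$: its bounds on $\cca,\ccb,\ccc$ are of order $\delta^{-1}\log^s(1/\delta)$ instead of $\delta^{-s-1}$.

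One difference remains. The formula for $M(\eta)$ printed in \cite{AB} has $\sigma$ where \eqref{Meta} has $\|\xi_1\|_2$. That entry comes from \cite[Proposition 4(ii)]{AB}, in which $\sigma$ denotes the standard deviation of one block, so \eqref{Meta} is what the argument there yields. With the limiting standard deviation $\sigma=\sqrt q\,\|\xi_1\|_2$ in that place the inequality is false, as we now show.

\paragraph{Example} Fix $n\ge2$ and let $\ccX=\{-1,0,1\}$, $C=\{-1,1\}$, $\delta=1$ and $g(x)=x$. Let $P(\pm1,\cdot)=\nu$, where $\nu(0)=1/n$ and $\nu(1)=\nu(-1)$, and let $P(0,1)=P(0,-1)=n^{-3}/2$. The assumptions hold with $V(\pm1)=e$, $V(0)=b=2e$, $\lambda=n^{-3}/2$ and $\kappa=s=1$.

Here $\pi g=0$ and $U=|\xi_1|=1$, so $\cca,\ccb,\ccc$ do not depend on $n$. Moreover $q=\sigma^2=1/(1+n^2)$ and $\ccd=O(n^3)$, so $q\ccd\sigma=O(1)$. For $\eta=1$ and $t=\sqrt n$, the bound with $\sigma$ in $M(\eta)$ would therefore tend to $0$ as $n\to\infty$. However, the chain started from $1$ avoids $0$ up to time $n-1$ with probability $(1-1/n)^{n-1}\ge1/e$. Conditionally on this event, $S_n-1$ is a sum of $n-1$ independent random signs. Hence $\liminf_n\P_1(|S_n|>\sqrt n)>0$. In this example $\rho\sim\sqrt{2n}$, so it also shows that $\rho$ cannot be dropped from Theorem \ref{general}.

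\end{document}
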